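\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{appprop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\Oh}{\widehat{\Omega}}
\newcommand{\sS}{\mathsf{sSet}_0}
\newcommand{\sG}{\mathsf{sSet}(G)_0}
\newcommand{\sC}{\mathsf{sCoCoalg}^0_{\F}}
\newcommand{\et}{\text{\rm \'Et}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cyl}{\mathrm{Cyl}}
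\newcommand{\cof}{\mathrm{Cof}}

\begin{document}

\title{The simplicial coalgebra of chains via twisted homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Raptis and Rivera comparing reduced simplicial sets with connected simplicial cocommutative coalgebras under three notions of weak equivalence. Over an algebraically closed field the chains functor is homotopically full and faithful, and over a perfect field its derived unit is the map to Galois homotopy fixed points. We recognize all three notions by one test: an isomorphism of bialgebras together with an isomorphism in twisted homology. A single application of Smith's theorem then yields all the model structures. Loop spaces, derived localization and Koszul duality are not needed. One case of the original statement requires a correction. Over a perfect field that is not algebraically closed, we show that the model structure for the localized cobar construction does not exist as stated, and we prove the theorem for the smallest enlargement of its weak equivalences for which it does.
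\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
How much of a space is remembered by its chains depends on which maps of chains are inverted. For a field $\F$ and a simplicial set $X$, the diagonal makes $\F[X]$ a simplicial cocommutative coalgebra. Goerss \cite{Go} showed that, for algebraically closed $\F$, this coalgebra up to quasi-isomorphism is a full and faithful model of $X$ up to $\F$-homology equivalence. Rivera, Wierstra and Zeinalian \cite{RWZ} showed that the fundamental group of a Kan complex is retained if quasi-isomorphisms are tested after the cobar construction. Raptis and Rivera \cite{RR} extended Goerss's theorem to the weak equivalences defined by the cobar construction $\Omega$ and by a localized version $\Oh$. Their result is the input for an equivariant version \cite{MR}. In another direction, Stelzer \cite{St} has extended Goerss's theorem to subrings of $\mathbb{Q}$.

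The last step of the proof in \cite{RR} is Goerss's short retraction argument, and we keep it. The work lies before that step, in understanding the weak equivalences and constructing the model categories. For this, \cite{RR} uses the Joyal model structure and the dg nerve, the extension of Adams's theorem in \cite{RZ}, Zeeman's comparison theorem, the model category of dg algebras, derived localization \cite{BCL}, derived Koszul duality, and an explicit deformation of the cylinder of a coalgebra.

We replace these by a lowest-degree argument in homological algebra and the classical prism operator. A map of non-negatively graded dg algebras that is an isomorphism on $H_0$ can be tested for being a quasi-isomorphism on a small complex of $H_0$-bimodules. For both $\Omega(C)$ and $\Oh(C)$, this complex computes the homology of $C$ with twisted coefficients. Stability under pushouts then becomes excision. For $\Oh(\F[X])$, the twisted chains are visibly a sum of copies of the chains on the universal cover of $X$.

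The ingredients have precedents. The test for dg algebras is a known Whitehead theorem for the noncommutative cotangent complex \cite[Lemma 1.13]{Pr}. We prove it directly, through the map that defines homological epimorphisms (cf.\ \cite{CL}). Twisted chains go back to Brown \cite{Br}, and the two-sided version is a standard resolution \cite[Lemma 6.3]{BCLP}. Their invariance under $\Omega$-quasi-isomorphisms and their relation to universal covers appear in \cite{RWZ}. Our contribution is to use them as a description of all three classes of weak equivalences, and to derive the theorem from that description.

\subsection{Summary of results}
Let $\sS$ be the category of simplicial sets with one vertex, and $\sC$ the category of simplicial cocommutative coalgebras $C$ with $C_0=\F$. Following \cite{RR}, a map $f$ in $\sS$ is called
\begin{enumerate}
\item a \emph{categorical $\F$-equivalence} if $\Omega(\F[f])$ is a quasi-isomorphism;
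\item a \emph{$\pi_1$-$\F$-equivalence} if it is an isomorphism on $\pi_1$ and on the $\F$-homology of universal covers;
\item an \emph{$\F$-equivalence} if it is an isomorphism on $\F$-homology.
\end{enumerate}
A map in $\sC$ is an \emph{$\Omega$-quasi-isomorphism} or an \emph{$\Oh$-quasi-isomorphism} if the functor in question sends it to a quasi-isomorphism.

Let $\pi(C)=H_0\Omega(C)$ be the fundamental bialgebra. For a bialgebra $B$, let $\ell B$ be obtained by inverting its monoid-like elements, and let $\ell^\infty B$ be obtained by iterating this. Let $L$ be one of $\id$, $\ell$, $\ell^\infty$, or the constant functor $\F$. We call $f\colon C\to C'$ an \emph{$L$-equivalence} if $L\pi(f)$ is an isomorphism and $f$ is an isomorphism on homology with two-sided twisted coefficients in $L\pi(C')$.

\begin{introthm}[see Theorem \ref{criterion} and Corollary \ref{classes}]
Over any field, the $\Omega$-quasi-isomorphisms, the $\Oh$-quasi-isomorphisms and the quasi-isomorphisms are the $L$-equivalences for $L=\id$, $\ell$ and $\F$, respectively. Their preimages in $\sS$ are the classes \textup{(1)}, \textup{(2)} and \textup{(3)}.
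\end{introthm}

Write $\W_1,\W_2,\W_3$ for the $L$-equivalences with $L=\id,\ell^\infty,\F$, and $\W_{\Oh}$ for the $\Oh$-quasi-isomorphisms. The classes $\W_2$ and $\W_{\Oh}$ have the same preimage in $\sS$, and they are equal if $\F$ is algebraically closed. For $\F$ perfect with absolute Galois group $G$, let $\sG$ be the category of reduced simplicial discrete $G$-sets. The chains functor factors into two full embeddings
\[
\sS\xrightarrow{\ \delta\ }\sG\xrightarrow{\ E\ }\sC ,
\]
where $\delta$ assigns the trivial action and $E(S)=\Fb[S]^G$.

\begin{introthm}[see Theorem \ref{models}]
For $i=1,2,3$, each of these categories has a left proper combinatorial model structure whose cofibrations are the injections and whose weak equivalences are the maps sent into $\W_i$. The functors $\delta$, $E$ and $\F[-]$ are left Quillen.
\end{introthm}

\begin{introthm}[see Theorem \ref{comparison} and Corollary \ref{closed}]\label{main}
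Let $i\in\{1,2,3\}$. For algebraically closed $\F$, the left Quillen functor $\F[-]$ is homotopically full and faithful. For perfect $\F$, the same holds for $E$, and the derived unit of $\F[-]$ at $X$ is the canonical map $X\to(\delta X)^{hG}$.
\end{introthm}

This is the main theorem of \cite{RR} (Theorem 3 there), with one necessary change. For $i=2$ and $\F$ perfect but not algebraically closed, \cite{RR} uses $\W_{\Oh}$ in place of $\W_2$. The model structure asserted there does not exist for any such field (Proposition \ref{counter}), and $\W_2$ is the smallest class containing $\W_{\Oh}$ for which it does (Proposition \ref{minimal}). In every other case the two statements coincide. The results of \cite{RR} on general coefficient rings and on fracture squares play no part in this theorem, and we do not treat them.

\subsection{Organization of the paper}
Section \ref{sec_prelim} sets up the constructions. Theorems 1, 2 and 3 are proved in Sections \ref{sec_weq}, \ref{sec_models} and \ref{sec_comp}, respectively. Besides standard algebra and homotopy theory, we use only Smith's recognition theorem. No result of \cite{RR} is assumed. Appendix \ref{sec_app} justifies the correction and is not used in the proof.

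\section{Preliminaries}\label{sec_prelim}

In this section we fix notation and record the elementary properties of our constructions. Ungraded coalgebras and bialgebras are cocommutative. All dg algebras and dg modules are non-negatively graded. The field $\F$ is arbitrary, except that it is perfect whenever $G$ appears.

\subsection{Coalgebras and Galois sets}
We use the following standard facts \cite{Sw}. Colimits of coalgebras are formed in vector spaces, and $\otimes$ is the categorical product. Sums, intersections and images of subcoalgebras are subcoalgebras. Every coalgebra is the union of its finite-dimensional subcoalgebras, so coalgebras form a locally finitely presentable category. The set $\Pt(C)$ of \emph{monoid-like} elements, those with $\Delta x=x\otimes x$ and $\epsilon x=1$, is linearly independent. The functor $\Pt$ is right adjoint to the full embedding $\F[-]$, and it preserves filtered colimits.

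For perfect $\F$, Galois theory says that $E(S)=\Fb[S]^G$ is an equivalence from discrete $G$-sets to direct sums of simple coalgebras, with $E(S)\otimes\Fb\cong\Fb[S]$ (cf.\ \cite{Go}). Subcoalgebras of $E(S)$ correspond to $G$-subsets of $S$. The right adjoint of $E$ is $\Pt_G(C)=\Pt(C\otimes\Fb)$, and the counit is the inclusion of the sum $\et(C)$ of the simple subcoalgebras of $C$. We have $\F[-]=E\delta$, hence $\Pt(C)=\Pt_G(C)^G$. All these functors are applied degreewise to simplicial objects.

\begin{lemma}[cf.\ \cite{Go}]\label{retraction}
Over a perfect field there is a natural idempotent coalgebra map $e\colon C\to C$ with image $\et(C)$. On a bialgebra, $e$ is an algebra map.
\end{lemma}

\begin{proof}
In a finite-dimensional commutative algebra $A$, each element is uniquely the sum of a semisimple and a nilpotent element (Jordan--Chevalley). The former make up a subalgebra, the latter an ideal $\mathfrak n$, and homomorphisms preserve both. Taking the semisimple part is therefore a natural idempotent algebra map with kernel $\mathfrak n$. Its dual has image $(A/\mathfrak n)^*=\et(A^*)$. This defines $e$ on finite-dimensional coalgebras, and hence on their unions. Naturality for the two projections gives $e_{C\otimes C}=e_C\otimes e_C$. Naturality for the multiplication and the unit then gives the last claim.
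\end{proof}

\subsection{The cobar construction}
Let $C\in\sC$. For $x\in C_n$, write $\sum x'\otimes x''$ for its coproduct and $x_{i..j}$ for its face on the vertices $i,\dots,j$. The normalized chains $\N(C)$ form a dg coalgebra with
\[
\mathbf{\Delta}x=\sum_{k=0}^n\sum x'_{0..k}\otimes x''_{k..n},
\]
which we abbreviate to $\sum u\otimes v$. The dg algebra $\Omega(C)$ is the tensor algebra on symbols $[x]$ of degree $|x|-1$, linear in $x\in\N_{>0}(C)$, with differential
\[
D[x]=-[\partial x]+\sum(-1)^{|u|}[u][v].
\]
Here $[x]=0$ when $|x|=0$. Put $\langle x\rangle=[x]+\epsilon(x)$ for $x\in C_1$, and $\langle x\rangle=[x]$ in higher degrees. The shift absorbs the two outer faces:
\begin{equation}\label{cobar}
D\langle x\rangle=\sum_{k=1}^{n-1}(-1)^k\Big(\sum\langle x'_{0..k}\rangle\langle x''_{k..n}\rangle-\langle d_kx\rangle\Big).
\end{equation}
So $\pi(C)=H_0\Omega(C)$ is the quotient of the tensor algebra $T(C_1)$ by the relations
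\[
\langle s_01\rangle=1,\qquad \langle d_1x\rangle=\sum\langle d_2x'\rangle\langle d_0x''\rangle\quad(x\in C_2).
\]
The coproduct of $C_1$ makes $T(C_1)$ a bialgebra, and each relation equates two coalgebra maps into it. Hence $\pi(C)$ is a bialgebra, the \emph{fundamental bialgebra} of \cite{RWZ}.

Colimits of bialgebras are formed in algebras, so the presentation shows that $\pi$ preserves pushouts and filtered colimits. It also shows that $\pi(\F[X])=\F[\tau X]$, where $\tau X$ is the monoid presented by the edges and triangles of $X$. The group completion of $\tau X$ is $\pi_1X$.

\subsection{The localized cobar construction}
Let $S^1=\Delta^1/\partial\Delta^1$, with non-degenerate edge $\sigma$. Then $\Omega(\F[S^1])$ is the polynomial algebra on $\langle\sigma\rangle$. Fix an injective weak homotopy equivalence $\iota\colon S^1\to\mathbb S^1$ in $\sS$ such that $\tau\mathbb S^1$ is a group, necessarily $\Z$. For example, take the nerve of the contractible groupoid on two objects, with its vertices identified.

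As in \cite[Definition 4.3.2]{RR}, let $P_C\subseteq\Omega(C)_0$ consist of all representatives of monoid-like elements of $\pi(C)$. The dg algebra $\Oh(C)$ is the pushout that attaches to $\Omega(C)$, for each $p\in P_C$, a copy of $\Omega(\F[\mathbb S^1])$ along $\langle\sigma\rangle\mapsto p$.

For a bialgebra $B$, put $\ell B=B[\Pt(B)^{-1}]$. This is obtained by attaching copies of $\F[\Z]$ along $\F[\mathbb N]$, so it is a bialgebra. Since $H_0$ preserves colimits of dg algebras,
\[
H_0\Oh(C)=\ell\pi(C).
\]
Put $\ell^\infty B=\operatorname{colim}(B\to\ell B\to\ell^2B\to\cdots)$. Like $\Pt$, the functors $\ell$ and $\ell^\infty$ preserve filtered colimits. A monoid-like element of $\ell^\infty B$ arises at a finite stage and is inverted at the next. Thus $\ell^\infty$ is the reflection onto the full subcategory of bialgebras whose monoid-like elements are all invertible.

\begin{lemma}\label{onestep}
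We have $\ell^\infty\pi(\F[X])=\ell\pi(\F[X])=\F[\pi_1X]$. If $\F$ is algebraically closed, then $\ell^\infty B=\ell B$ for every bialgebra $B$.
\end{lemma}

\begin{proof}
The first claim holds because $\Pt(\F[M])=M$ for a monoid $M$. For the second, $\ell B$ is generated by $B$ and the inverses of $\Pt(B)$, and $e(B)$ is spanned by $\Pt(B)$. As $e$ is multiplicative, $e(\ell B)$ is spanned by invertible monoid-like elements. Every monoid-like element of $\ell B$ lies in $e(\ell B)$, so it is one of these by linear independence.
\end{proof}

\section{Three notions of weak equivalence}\label{sec_weq}

In this section we prove the test for quasi-isomorphisms of dg algebras and apply it to $\Omega$ and $\Oh$.

\subsection{A Whitehead theorem for dg algebras}
A dg algebra or dg module is \emph{quasi-free} if it is free after forgetting the differential.

\begin{lemma}\label{nakayama}
Let $M$ be a right and $Q$ a left dg $A$-module, one of them quasi-free. Suppose $H_0Q\cong H_0A$ as modules. Then $M$ is acyclic if and only if $M\otimes_AQ$ is.
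\end{lemma}

\begin{proof}
Filtering by the degree of the generators shows that a quasi-free module is semifree. So $M\otimes_AQ$ is the derived tensor product, and it is acyclic if $M$ is. Otherwise let $H_mM$ be the lowest nonzero homology of $M$. Replace $Q$ by a quasi-free resolution, and $M$ by its truncation vanishing below degree $m$. Right exactness gives $H_m(M\otimes_AQ)=H_mM\otimes_{H_0A}H_0Q\neq0$.
\end{proof}

Let $A=(T(V),D)$ be a quasi-free dg algebra. The kernel $I_A$ of the multiplication $A\otimes A\to A$ receives the universal derivation $a\mapsto a\otimes1-1\otimes a$. This identifies $I_A$ with $A\otimes V\otimes A$ as a graded bimodule \cite[Section 2]{CQ}. Hence
\[
K(A)=\operatorname{cone}(I_A\to A\otimes A)
\]
is a quasi-free bimodule, natural in $A$, with a quasi-isomorphism $K(A)\to A$. For a map from $H_0A$ to an ungraded algebra $B$, put $K(A;B)=B\otimes_AK(A)\otimes_AB$.

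\begin{proposition}[cf.\ {\cite[Lemma 1.13]{Pr}}]\label{whitehead}
Let $\phi\colon A\to A'$ be a map of quasi-free dg algebras such that $H_0\phi$ is an isomorphism, and let $B=H_0A'$. Then $\phi$ is a quasi-isomorphism if and only if $K(A;B)\to K(A';B)$ is.
\end{proposition}

\begin{proof}
Put $Q=K(A)\otimes_AA'$, a quasi-free left $A$-module. The multiplication of $A$ splits as a map of right modules, so $Q\to A'$ is a quasi-isomorphism. Therefore the composite
\[
Q\xrightarrow{\ \phi\otimes_AQ\ }A'\otimes_AK(A)\otimes_AA'\xrightarrow{\ \mu\ }K(A')
\]
is a quasi-isomorphism, where $\mu$ is induced by $K(\phi)$. Lemma \ref{nakayama}, applied to the cone of $\phi$, shows that $\phi$ is a quasi-isomorphism if and only if $\phi\otimes_AQ$ is, that is, if and only if $\mu$ is. The cone of $\mu$ is a quasi-free $A'$-bimodule. By the same lemma over $A'\otimes A'^{\mathrm{op}}$, the map $\mu$ is a quasi-isomorphism if and only if $B\otimes_{A'}\mu\otimes_{A'}B$ is. This is the map in the statement.
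\end{proof}

\subsection{Twisted chains}
For $C\in\sC$ and an algebra map $\pi(C)\to B$, write $K(C;B)=K(\Omega(C);B)$. As a graded bimodule,
\[
K(C;B)=B\otimes\N(C)\otimes B,
\]
where $x\in\N_{>0}(C)$ corresponds to the suspension of $\langle x\rangle\otimes1-1\otimes\langle x\rangle$. To find the differential, apply the universal derivation to \eqref{cobar}, noting that elements of positive degree act as zero on $B$. For $x\in C_n$, the boundary of $1\otimes x\otimes 1$ is
\begin{equation}\label{twisted}
\sum\langle x'_{01}\rangle\otimes d_0x''\otimes1
+\sum_{k=1}^{n-1}(-1)^k\,1\otimes d_kx\otimes1
+(-1)^n\sum1\otimes d_nx'\otimes\langle x''_{n-1,n}\rangle .
\end{equation}
(For $n=1$ this comes from the inclusion $I_A\to A\otimes A$.)

\begin{lemma}\label{coefficients}
Twisted chains have the following properties.
\begin{enumerate}
\item For the counit $\pi(C)\to\F$, we have $K(C;\F)=\N(C)$.
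\item For $X\in\sS$ with universal cover $\widetilde X$, there is a natural isomorphism of complexes $K(\F[X];\F[\pi_1X])\cong\N(\F[\widetilde X])\otimes\F[\pi_1X]$.
\item Given $f\colon C\to C'$ and algebra maps $\pi(C')\to B\to B'$, if $K(f;B)$ is a quasi-isomorphism, then so is $K(f;B')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate from \eqref{twisted}.

(2) The simplices of $\widetilde X$ are the pairs $(g,x)\in\pi_1X\times X_n$. We have $d_0(g,x)=(gx_{01},d_0x)$, and the other faces and the degeneracies act only on $x$. Let $x_{0n}$ be the edge from the first to the last vertex of $x$. The product $gx_{0n}h$ is the same for $g\otimes x\otimes h$ and for each term of its boundary. So $g\otimes x\otimes h\mapsto(g,x)\otimes gx_{0n}h$ is an isomorphism of complexes.

(3) The cone of $K(f;B)$ is an acyclic, bounded below complex of free $B$-bimodules. It is thus contractible, and it remains so after extension of scalars.
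\end{proof}

\subsection{Recognizing weak equivalences}
Let $L$ be one of the functors $\id,\ell,\ell^\infty,\F$ on bialgebras. They are related by natural maps $B\to\ell B\to\ell^\infty B\to\F$.

\begin{definition}\label{Leq}
A map $f\colon C\to C'$ in $\sC$ is an \emph{$L$-equivalence} if $L\pi(f)$ is an isomorphism and $K(f;L\pi(C'))$ is a quasi-isomorphism. The classes obtained for $L=\id,\ell^\infty,\F$ are denoted by $\W_1,\W_2,\W_3$.
\end{definition}

\begin{theorem}\label{criterion}
A map in $\sC$ is
\begin{enumerate}
\item an $\Omega$-quasi-isomorphism if and only if it is an $\id$-equivalence;
\item an $\Oh$-quasi-isomorphism if and only if it is an $\ell$-equivalence;
\item a quasi-isomorphism if and only if it is an $L$-equivalence for $L=\F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{whitehead}, and (3) is Lemma \ref{coefficients}(1).

The dg algebra $\Oh(C)$ is quasi-free. Its generators are those of $\Omega(C)$ together with, for each $p\in P_C$, the non-degenerate simplices of $\mathbb S^1$ outside $S^1$. Put $B=H_0\Oh(C)=\ell\pi(C)$. Comparing generators shows that the natural map
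\[
K(C;B)\to K(\Oh(C);B)
\]
is injective, and that its cokernel is the direct sum over $p\in P_C$ of the cokernels of $K(\F[\iota];B)$. In the summand for $p$, the coefficients are given by the map $\F[\Z]\to B$ sending the generator to the class of $p$. Since $\iota$ is a weak homotopy equivalence, each summand is acyclic by Lemma \ref{coefficients}(2) and (3). So the displayed map is a quasi-isomorphism, and (2) follows from Proposition \ref{whitehead}.
\end{proof}

\begin{corollary}\label{classes}
We have $\W_1\subseteq\W_{\Oh}\subseteq\W_2\subseteq\W_3$, and $\W_{\Oh}=\W_2$ if $\F$ is algebraically closed. For any field and any map $f$ in $\sS$,
\[
\F[f]\in\W_{\Oh}\iff\F[f]\in\W_2\iff f\text{ is a $\pi_1$-$\F$-equivalence}.
\]
\end{corollary}

\begin{proof}
The inclusions follow from Lemma \ref{coefficients}(3). The remaining claims follow from Lemmas \ref{onestep} and \ref{coefficients}(2).
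\end{proof}

By Theorem \ref{criterion} and the definitions, the preimages of $\W_1$ and $\W_3$ in $\sS$ are the categorical $\F$-equivalences and the $\F$-equivalences.

\section{Model structures on $\sS$, $\sG$ and $\sC$}\label{sec_models}

In this section we construct the nine model structures at once.

\subsection{Cylinders}
Let $\Cyl(C)$ be the pushout of $C\otimes\F[\Delta^1]\leftarrow\F[\Delta^1]\to\F$. The two ends define an injection $(i_0,i_1)\colon C\vee C\to\Cyl(C)$ from the coproduct in $\sC$. The projection $q\colon\Cyl(C)\to C$ satisfies $qi_0=qi_1=\id$. The passage from coderivations to derivations in the next proof is classical \cite{Mu}, and is also used in \cite[Appendix A]{RR}.

\begin{lemma}\label{prism}
The maps $\Omega(i_0)$ and $\Omega(i_1)$ are chain homotopic.
\end{lemma}

\begin{proof}
Consider the prism operator $h\colon\N_n(C)\to\N_{n+1}(\Cyl(C))$,
\[
h(x)=\sum_{j=0}^n(-1)^js_jx\otimes\sigma_j,
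\]
where $\sigma_j\colon[n+1]\to[1]$ vanishes exactly on $0,\dots,j$. It satisfies $\partial h+h\partial=i_1-i_0$, and it is zero for $n=0$. Cutting the $j$th summand at a vertex $k\le j$ leaves a front face in the end $0$. Cutting it at a later vertex leaves a back face in the end $1$. Collecting the two kinds of terms gives
\[
\mathbf{\Delta}h(x)=\sum(-1)^{|u|}\,i_0u\otimes hv+\sum hu\otimes i_1v.
\]
Define $\eta\colon\Omega(C)\to\Omega(\Cyl(C))$, of degree $1$, by
\[
\eta[x]=-[hx],\qquad \eta(ab)=\eta(a)\,\Omega(i_1)(b)+(-1)^{|a|}\,\Omega(i_0)(a)\,\eta(b).
\]
With $w=\sum\big((-1)^{|u|}[hu][i_1v]-[i_0u][hv]\big)$, we get $D\eta[x]=[\partial hx]+w$ and $\eta D[x]=[h\partial x]-w$. So $D\eta+\eta D$ and $\Omega(i_1)-\Omega(i_0)$ agree on generators. Both are $(\Omega(i_0),\Omega(i_1))$-derivations, hence they are equal.
\end{proof}

\subsection{Existence of the model structures}
We use the following case of Smith's theorem. Here $\cof(I)$ is the closure of $I$ under pushouts, transfinite compositions and retracts.

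\begin{theorem}[{\cite[Theorem 1.7, Propositions 1.15 and 1.18]{Be}}]\label{smith}
Let $I$ be a set of maps in a locally presentable category. Let $\W$ be the class of maps inverted by a functor to vector spaces that preserves filtered colimits. Suppose that
\begin{itemize}
\item[(a)] every map with the right lifting property against $I$ lies in $\W$;
\item[(b)] $\cof(I)\cap\W$ is stable under pushouts.
\end{itemize}
Then $\cof(I)$ and $\W$ are the cofibrations and weak equivalences of a combinatorial model structure.
\end{theorem}

The other hypotheses of Smith's theorem are automatic for such a class $\W$: it is accessible, satisfies 2-out-of-3, and is closed under retracts and transfinite compositions.

\begin{theorem}\label{models}
Let $\A$ be $\sS$, $\sG$ or $\sC$, regarded as a full subcategory of $\sC$, and let $i\in\{1,2,3\}$. The injections and the maps in $\W_i$ are the cofibrations and weak equivalences of a left proper combinatorial model structure on $\A$. For each $i$, the functors $\delta$, $E$ and $\F[-]$ are left Quillen.
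\end{theorem}

\begin{proof}
The category $\A$ consists of the simplicial objects $X$ in a locally presentable category for which $X_0$ is terminal. These form a reflective subcategory (collapse $X_0$) closed under filtered colimits, so $\A$ is locally presentable \cite[Chapter 1]{AR}. Inside $\sC$, it is closed under colimits, connected simplicial subcoalgebras and $\Cyl$. Let $L$ be the functor defining $\W_i$. Then $\W_i$ is the class inverted by
\[
C\mapsto L\pi(C)\oplus H_*K(C;L\pi(C)),
\]
and this functor preserves filtered colimits.

Let $I$ represent the injections between degreewise finite-dimensional objects of $\A$. Maps in $\cof(I)$ are injective. Conversely, let $C\subsetneq C'$ in $\A$. Choose a finite-dimensional subcoalgebra $V\subseteq C'_n$ not contained in $C_n$. Then $Y_m=\sum_{\alpha\colon[m]\to[n]}\alpha^*V$ defines a degreewise finite-dimensional subobject of $C'$, and $C\subsetneq C+Y$ is a pushout of $C\cap Y\subseteq Y$. By transfinite iteration, $C\to C'$ lies in $\cof(I)$. It remains to check (a) and (b).

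(a) Let $p\colon C\to C'$ have the right lifting property against $I$, hence against all injections. Lifting against $\F\to C'$ gives a section $s$ of $p$. Lifting $pq$ against $C\vee C\to\Cyl(C)$ gives a map $\Cyl(C)\to C$ with ends $sp$ and $\id$. By Lemma \ref{prism}, $\Omega(p)$ is a chain homotopy equivalence. So $p\in\W_1\subseteq\W_i$.

(b) Let $g\colon Z\to Z'$ be a pushout of an injective $L$-equivalence $f\colon C\to C'$. Each of $\id$, $\ell^\infty$ and $\F$ is the reflection onto a full subcategory of bialgebras. So $L\pi$ sends pushouts to pushouts in that subcategory, and $L\pi(g)$ is an isomorphism. Put $B=L\pi(Z')$. Since $C'/C\cong Z'/Z$, the injections $K(f;B)$ and $K(g;B)$ have isomorphic cokernels. The first cokernel is acyclic by Lemma \ref{coefficients}(3). Hence $g\in\W_i$.

Theorem \ref{smith} now gives the model structure. All objects are cofibrant, so it is left proper. The left adjoints $\delta$, $E$ and $\F[-]$ preserve cofibrations and weak equivalences by construction.
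\end{proof}

\section{Comparison between $\sS$ and $\sC$}\label{sec_comp}

In this section we conclude by the retraction argument of \cite{Go}, as in \cite[Section 8]{RR}. Fix $i\in\{1,2,3\}$. A left Quillen functor is \emph{homotopically full and faithful} if its derived unit is a weak equivalence at every cofibrant object. We write $(-)^{hG}$ for the right derived functor of $(-)^G\colon\sG\to\sS$.

\subsection{Perfect fields}

\begin{theorem}\label{comparison}
Let $\F$ be perfect. Then $E\colon\sG\to\sC$ is homotopically full and faithful. For $X\in\sS$, the derived unit $X\to\mathbb R\Pt(\F[X])$ is naturally identified with the canonical map $X\to(\delta X)^{hG}$.
\end{theorem}

\begin{proof}
By Lemma \ref{retraction}, $E\Pt_G(f)=\et(f)$ is a retract of $f$ for every map $f$ in $\sC$. Thus $\Pt_G$ preserves weak equivalences. If $E(S)\to Z$ is a functorial fibrant replacement, the derived unit
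\[
S\cong\Pt_GE(S)\to\Pt_G(Z)
\]
is therefore a weak equivalence. Its target is fibrant, since $\Pt_G$ is right Quillen. For $S=\delta X$ it is thus a fibrant replacement of $\delta X$. Taking fixed points gives
\[
X\to(\delta X)^{hG}=\Pt_G(Z)^G=\Pt(Z),
\]
which is the derived unit of $\F[-]=E\delta$.
\end{proof}

\begin{remark}
The first step uses only closure under retracts, so it also applies to $\W_{\Oh}$. Hence $E$ induces a full and faithful functor between the categories obtained by formally inverting the $\Oh$-quasi-isomorphisms, even when there is no model structure.
\end{remark}

\subsection{Algebraically closed fields}
Here $G$ is trivial and $E=\F[-]$. Moreover $\W_2=\W_{\Oh}$ by Corollary \ref{classes}. Theorem \ref{comparison} therefore reads as follows.

\begin{corollary}\label{closed}
Over an algebraically closed field, $\F[-]\colon\sS\to\sC$ is homotopically full and faithful for each of the following pairs of classes:
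\begin{enumerate}
\item categorical $\F$-equivalences and $\Omega$-quasi-isomorphisms;
\item $\pi_1$-$\F$-equivalences and $\Oh$-quasi-isomorphisms;
\item $\F$-equivalences and quasi-isomorphisms.
\end{enumerate}
\end{corollary}

This completes the proof of Theorem \ref{main}.

\appendix
\section{Iterated localization over perfect fields}\label{sec_app}

The proof of \cite[Theorem 7.3.1(2)]{RR} asserts that all monoid-like elements of $H_0\Oh(C)=\ell\pi(C)$ are invertible. This is true over algebraically closed fields (Lemma \ref{onestep}). Over other perfect fields, localization can create new ones that are not invertible. In this appendix we show that this forces the passage from $\W_{\Oh}$ to $\W_2$.

The functors $\pi$ and $K$ commute with extension of the ground field. So for $S\in\sG$ we have $\pi(ES)\otimes\Fb=\Fb[\tau S]$, the monoid-like elements of $\pi(ES)$ are $(\tau S)^G$, and
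\begin{equation}\label{basechange}
\ell\pi(ES)\otimes\Fb=\Fb[\tau S]\big[((\tau S)^G)^{-1}\big].
\end{equation}

\begin{appprop}\label{counter}
Let $\F$ be perfect and not algebraically closed. The injective $\Oh$-quasi-isomorphism $\F[\iota]$ has a pushout, lying in the image of $E$, that is not an $\Oh$-quasi-isomorphism. Hence neither $\sC$ nor $\sG$ has a model structure with the injections as cofibrations and the maps in $\W_{\Oh}$ as weak equivalences.
\end{appprop}

\begin{proof}
Choose a finite quotient $\Gamma\neq1$ of $G$. In the free product of $\Gamma$ with an infinite cyclic group on $t$, let $U$ be the submonoid of elements whose exponent sum in $t$ is non-negative. Let $M$ be the monoid obtained by freely adjoining two letters $a,b$ to $U$. Let $G$ act through $\Gamma$, trivially on $U$, and by
\[
g\cdot a=ag,\qquad g\cdot b=(tg^{-1}t^{-1})\,b\qquad(g\in\Gamma).
\]

We claim that $M^G=U$. An element outside $U$ is uniquely a word $k_0x_1k_1\cdots x_nk_n$ with $n\ge1$, $k_j\in U$ and $x_j\in\{a,b\}$. Let $g\neq1$. If $x_1=b$, then $g$ changes $k_0$. If $x_1=a$, then $g$ replaces $k_1$ by $gk_1$ or by $gk_1tg^{-1}t^{-1}$. The first differs from $k_1$. The second equals $k_1$ only if $k_1t$ commutes with $g$. But the centralizer of $g$ in the free product lies in $\Gamma$, while $k_1t$ has positive exponent sum. This proves the claim.

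Let $S$ be the nerve of $M$, and form $S'=S\cup_{S^1}\mathbb S^1$ along the fixed edge $t$. In $\tau S'=M[t^{-1}]$ the element $at^{-1}b$ is fixed, because
\[
g\cdot(at^{-1}b)=ag\,t^{-1}(tg^{-1}t^{-1})\,b=at^{-1}b.
\]
By \eqref{basechange}, $a$ has a right inverse in $\ell\pi(ES')\otimes\Fb$. It has none in $\ell\pi(ES)\otimes\Fb=\Fb[M][U^{-1}]$, since this algebra has a character sending $U$ to $1$ and $a,b$ to $0$. So $ES\to ES'$ does not induce an isomorphism on $H_0\Oh$.
\end{proof}

\begin{appprop}\label{minimal}
Let $\F$ be perfect, and let $\W$ be the weak equivalences of a model structure on $\sC$ whose cofibrations are the injections. If $\W_{\Oh}\subseteq\W$, then $\W_2\subseteq\W$.
\end{appprop}

\begin{proof}
Let $J$ represent the injective $\Oh$-quasi-isomorphisms between degreewise finite-dimensional objects. The small object argument gives a natural map $C\to RC$ in $\W\cap\W_2$ such that $RC$ has the extension property against $J$. It suffices to show that every monoid-like $z\in\pi(RC)$ is invertible. Indeed, then $\ell^\infty\pi R=\pi R$, so $f\in\W_2$ implies $Rf\in\W_1\subseteq\W$, and hence $f\in\W$.

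Put $S=\Pt_G(RC)$. By adjunction, $S$ has the extension property against each injection $j$ between degreewise finite objects of $\sG$ with $Ej\in\W_{\Oh}$. Checking Definition \ref{Leq} over $\Fb$, we find two kinds of such maps.
\begin{itemize}
\item[(i)] A wedge, indexed by a finite $G$-set, of copies of an inner horn inclusion with all vertices identified. Here $\tau j$ is an isomorphism. By \eqref{twisted}, the cokernel on twisted chains is a sum of two-term complexes with differential $\pm1$.
\item[(ii)] A weak homotopy equivalence such that $G$ acts trivially on $\tau$ of the source and of the target. Here we use \eqref{basechange} and Lemma \ref{coefficients}(2).
\end{itemize}
Every horn in $S$ is fixed by an open subgroup, so $S$ is a quasi-category by (i).

By Lemma \ref{retraction}, $ES$ is a retract of $RC$, and $z=e(z)$ lies in the subalgebra $\pi(ES)$ of $\pi(RC)$. Thus $z\in(\tau S)^G$. Since $S$ is a quasi-category, $z$ is represented by an edge $x$. Each edge in the finite orbit of $x$ also represents $z$, so it is homotopic to $x$ through a triangle whose third edge is degenerate \cite[Section 1.2.3]{Lu}. Let $Y\subseteq S$ be the $G$-subobject generated by $x$ and one such triangle for each edge of the orbit. Obtain $Y'$ by equivariantly attaching a degreewise finite model of $\mathbb S^1$ along each edge of the orbit. The monoid $\tau Y$ is generated by one fixed element, and $\tau Y'$ is obtained by inverting it. By (ii), the inclusion $Y\to S$ extends to $Y'$. Hence $z$ is invertible.
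\end{proof}

\end{document}
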